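\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\newcommand{\bern}{\mathsf{Bern}}
\newcommand{\rgt}{\mathsf{RGT}}
\newcommand{\rig}{\mathsf{RIG}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bp}{\bar p}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\title{Exact Decorrelation of Random Graphs with Triangles:\\ Planted Subgraphs of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Guo and Polyanskiy showed that detecting a planted dense subgraph is equally hard in $G(n,p)$ and in the graph obtained from it by adding each triangle with probability $p'\le 1/(n\log n)$. Their theorem covers planted sets of size $k=o(n^{1/4}\log^{-17/4}n)$, and they conjectured that it extends to $\tilde O(\sqrt n)$. We prove the conjecture, and for any fixed planted density other than $p$ we remove the restriction on $k$ altogether. For $p'=o(1/n)$ we give reductions in both directions that keep the planted set, change its density by $o(1)$, and have no error in total variation. For $p\ge1/2$ this range of $p'$ is optimal. For all larger $p'$ we give reductions to and from the \ER\ graph of the same edge density that lose only a polylogarithmic factor in $k$. The main reductions resample a random set of edges chosen independently of the input. They apply to a general class of weakly dependent noise.
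\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many planted inference problems are solvable in principle at signal levels where no efficient algorithm is known. A clique planted in $G(n,1/2)$, for example, is detectable once its size is a large multiple of $\log n$, while known polynomial-time algorithms need size $\Omega(\sqrt n)$. Average-case reductions have traced many such gaps back to this one \cite{BR13,HWX15,BBH18}. They also show that, when the noise has independent entries, the distribution of those entries matters little \cite{BBH19}.

Less is known about dependent noise. Bresler, Guo and Polyanskiy \cite{BGP23} gave the first reduction that removes dependence from the noise while keeping a planted signal. Their noise is an \ER\ graph with extra triangles. They remove the triangles by sampling from a posterior distribution and bound the effect of the signal one edge at a time. Each planted edge costs $\tilde O(n^{-1/2})$ in total variation, which limits the planted set to about $n^{1/4}$ vertices. They conjectured that the equivalence persists up to $\tilde O(\sqrt n)$, and asked for a result in the full range of parameters. Later reductions change the dependence structure in spiked matrix models \cite{BH25} and in learning parities with noise \cite{GMR24}. To our knowledge the range in \cite{BGP23} has not been improved.

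In this paper we use a different kind of reduction. A dense subgraph is planted by resampling a set of edges, and any two such resampling operations commute. We therefore look for a random set of edges whose resampling turns one \emph{unplanted} model into the other. Such a set automatically handles every planted subgraph, and the work lies in showing that it exists and can be sampled.

\subsection{The Problems We Consider}

\paragraph{Planting by Resampling}
We identify subsets of a finite set $E$ with vectors in $\{0,1\}^E$, and graphs on $[n]$ with subsets of $\binom{[n]}2$. For $H\subseteq E$, the operation $\Res^q_H$ replaces the coordinates in $H$ by fresh independent $\bern(q)$ bits. For $\vec q\in[0,1]^H$, the operation $\Res_H^{\vec q}$ uses $\bern(q_e)$ at coordinate $e$.

\paragraph{Planted Dense Subgraph}
For $S\subseteq[n]$, let $G(n,p,S,q)$ be the result of applying $\Res^q_H$ to $G(n,p)$ with $H=\binom S2$. Let $G(n,p,k,q)$ be its average over all $S$ of size $k$. The planted dense subgraph (PDS) problem is to distinguish $G(n,p)$ from $G(n,p,k,q)$. Planted clique is the case $q=1$.

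\begin{definition}[Random Graph with Triangles \cite{BGP23}]
To sample $\rgt(n,p,p')$, draw a base graph from $G(n,p)$, select each triple of vertices independently with probability $p'$, and add the three edges of every selected triple. The edge density is
\[\bp=1-(1-p)(1-p')^{n-2}.\]
The laws $\rgt(n,p,p',S,q)$ and $\rgt(n,p,p',k,q)$, and the planted RGT problem, are defined as above with $\rgt(n,p,p')$ in place of $G(n,p)$. We always assume $p'>0$.
\end{definition}

\paragraph{Efficient Reductions}
We write $\mu\approx_\epsilon\nu$ for $\TV(\mu,\nu)\le\epsilon$. An algorithm is \emph{efficient} if it runs in expected polynomial time on every input, using exact real arithmetic and coins of prescribed bias. For any constant $c$, truncating it gives a worst-case polynomial-time algorithm with additional error $n^{-c}$. Logarithms are natural, and implied constants may depend on $p$.

\subsection{Our Results}

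Our main result is an exact equivalence for planted sets of every size.

\begin{theorem}\label{thm:main}
Fix $p\in(0,1)$ and let $p'=o(1/n)$. There is a constant $C=C(p)$ such that the following holds for large $n$ and every $q\in[0,1]$ with $|q-p|\ge C(np')^{1/3}$. There are efficient algorithms $\cA^+$ and $\cA^-$, depending only on $(n,p,p',q)$, such that for every $S\subseteq[n]$,
\begin{enumerate}
\item $\cA^+(G(n,p,S,q))=\rgt(n,p,p',S,f(q))$, and
\item $\cA^-(\rgt(n,p,p',S,q))=G(n,p,S,g(q))$.
\end{enumerate}
Uniformly in $q$, both $f(q)$ and $g(q)$ equal $q+O((np')^{1/3})$.
\end{theorem}

The theorem covers every fixed $q\ne p$, and for such $q$ it gives $f\circ g(q)=q+o(1)$ and $g\circ f(q)=q+o(1)$. Taking $S=\emptyset$ gives the null hypotheses, and averaging over $S$ gives the alternatives for every $k\le n$. Since $S$ is preserved, the reductions also apply to recovery. Some separation of $q$ from $p$ is needed: if $q=p$, the cases $S=\emptyset$ and $S=[n]$ of Part~1 have the same input and different targets.

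\paragraph{General Planted Signal}
The algorithms above use the value of $q$. The next theorem gives algorithms that need only a bound on the number of planted edges. It also allows $p'=\Theta(1/n)$.

\begin{theorem}\label{thm:gps}
Fix $p\in(0,1)$, let $p'=O(1/n)$, and let $K=o(1/(np'^2))$. There are efficient algorithms $\cA^\pm$ and increasing affine maps $f,g:[0,1]\to[0,1]$ such that, uniformly over edge sets $H$ with $|H|\le K$ and over $\vec q\in[0,1]^H$,
\begin{enumerate}
\item $\cA^+(\Res_H^{\vec q}\,G(n,p))\approx_{o(1)}\Res_H^{f(\vec q)}\,\rgt(n,p,p')$, and
\item $\cA^-(\Res_H^{\vec q}\,\rgt(n,p,p'))\approx_{o(1)}\Res_H^{g(\vec q)}\,G(n,p)$.
\end{enumerate}
The maps act coordinatewise, have slopes bounded away from zero, and satisfy $f(p)=\bp$ and $g(\bp)=p$. If $p'=o(1/n)$, both converge uniformly to the identity.
\end{theorem}

For $p'\le1/(n\log n)$ this allows $K=o(n\log^2n)$, compared with $K=o(\sqrt n\log^{-17/2}n)$ in \cite[Theorem~1.2]{BGP23}. In particular it proves the conjecture for all $q$, including $q=p$, up to $k=o(\sqrt n\log n)$. The forward direction for dense subgraphs of size about $\sqrt n$ was already asserted in a remark in \cite{BGP23}.

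\paragraph{Higher Triangle Density}
The condition $p'=o(1/n)$ in Theorem~\ref{thm:main} cannot be relaxed, even if the reductions are inefficient and have error $o(1)$.

\begin{theorem}\label{thm:converse}
Fix $p\in[1/2,1)$ and $\lambda>0$, and let $p'\ge\lambda/n$. There are constants $q\in(0,p)$ and $c>0$ such that, for $k=\lceil c\log n\rceil$ and all sequences $q_n'\in[0,1]$ and $q_n\to q$,
\[\TV\big(G(n,p),G(n,p,k,q_n')\big)\to0,\qquad \TV\big(\rgt(n,p,p'),\rgt(n,p,p',k,q_n)\big)\to1.\]
\end{theorem}

By data processing, no forward reduction then reaches planted density $q+o(1)$, so $f\circ g(q)=q+o(1)$ is impossible. The obstruction is that $\bp$ is no longer close to $p$. Comparing with $G(n,\bp)$ restores the equivalence, if we keep only the planted vertices in a set $V$ of our choice.

\begin{theorem}\label{thm:window}
Fix $p\in(0,1)$ and $c>0$. Suppose that $p'\le3(\log n)/n$, that $mp'(1+np')\to0$, and that $q=q_n\in[0,1]$ satisfies $|q-\bp|\ge c(1-\bp)$. There are numbers $q^\pm$ with $q^\pm-\bp=(1+o(1))(q-\bp)$, and efficient algorithms $\cA_V^\pm$ for each $V\subseteq[n]$ with $|V|\le m$, such that uniformly over $V$ and $S\subseteq[n]$,
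\begin{enumerate}
\item $\cA_V^+(G(n,\bp,S,q))\approx_{o(1)}\rgt(n,p,p',S\cap V,q^+)$, and
\item $\cA_V^-(\rgt(n,p,p',S,q))=G(n,\bp,S\cap V,q^-)$.
\end{enumerate}
\end{theorem}

For $p'>3(\log n)/n$ both ambient graphs are complete with high probability, so the identity map is a reduction. Now suppose that each vertex is planted independently with probability $k/n$, as in \cite{HWX15}. Put each vertex in $V$ independently with probability $\log^{-3}n$, and take $m=2n\log^{-3}n$. Then $S\cap V$ has the same form as $S$, with mean size $k\log^{-3}n$. In this model, therefore, the two problems reduce to each other at \emph{every} triangle density, with $\log_nk$ and $q$ changing by $o(1)$.

\paragraph{Random Intersection Graphs}
The method is not specific to triangles. In $\rig(n,d,\vartheta)$, each vertex holds each of $d$ elements independently with probability $\vartheta$, and vertices with a common element are adjacent. This model was shown in \cite{BGP23} to be close to an RGT when $d\gg n^{2.5}$. We treat it directly in a wider range.

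\begin{corollary}\label{cor:rig}
Fix $\varepsilon>0$, $p\in(0,1)$ and $q\in[0,1]\setminus\{p\}$. If $d\ge n^{2+\varepsilon}$ and $d\vartheta^2\to-\log(1-p)$, then both parts of Theorem~\ref{thm:main} hold for $\rig(n,d,\vartheta)$ in place of the RGT, with error $o(1)$ and with $f(q),g(q)=q+o(1)$.
\end{corollary}

\begin{remark}[What is not proved]
For planted sets of exactly prescribed size and $p'=\Theta(1/n)$, we obtain only Theorem~\ref{thm:gps}, which covers $k=o(\sqrt n)$ and loses a constant factor in the signal. For $p\to0$ our equivalence needs $np'=o(p^3)$; see Remark~\ref{rem:sparse}. We do not claim that this condition, or the lower bound on $|q-p|$ in Theorem~\ref{thm:main}, is optimal.
\end{remark}

\section{General Result and Application to RGT}

We first state a theorem for arbitrary weakly dependent noise and derive it from two lemmas. We then apply it to the RGT. The lemmas are proved in Section~\ref{sec:flat}.

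\subsection{Reductions by Resampling}

We measure a function on the cube by a weighted sum of the absolute values of its coefficients. Since we need algorithms, we phrase this bound in terms of sampling.

\begin{definition}[Estimator]
Let $x=(x_j)$ be finitely many $\{0,1\}$-valued variables, where $x_j$ has a \emph{weight} $R_j\ge1$. A \emph{term} is a function $\xi x^C=\xi\prod_{j\in C}x_j$ with $\xi\in\mathbb R$. Its \emph{size} is $\|\xi x^C\|=|\xi|\prod_{j\in C}R_j$. An \emph{$\epsilon$-estimator} of a function $h$ is a random term $\hat h$ such that $\|\hat h\|\le\epsilon$ always and $\E\hat h(x)=h(x)$ for every $x$.
\end{definition}

In particular $|h(x)|\le\epsilon$ for all $x$. With no variables, an $\epsilon$-estimator is an unbiased estimate of a number that takes values in $[-\epsilon,\epsilon]$.

\begin{definition}[Flatness and Weak Dependence]
A function $\phi:2^E\to\mathbb R$ is \emph{$(\epsilon,R)$-flat} if $\phi(\emptyset)=1$ and
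\[\phi(F\cup\{e\})=\phi(F)\big(1+h_e(\one_F)\big)\qquad(e\notin F),\]
where each $h_e$ is a function of variables $(y_j)_{j\ne e}$ of weight $R$ and has an $\epsilon$-estimator. For $\bp\in[0,1)$ and $\eta\in(0,1]$, the law of a random set $X\subseteq E$ is \emph{$(\bp,\eta)$-weakly dependent} if
\[\phi(F)=(1-\bp)^{-|F|}\,\Pr(X\cap F=\emptyset)\]
is $(\eta/12,16/\eta)$-flat.
\end{definition}

Write $\pi_a=\bern(a)^{\otimes E}$. For a random set $Z$, the operation $\Res_Z^q$ draws $Z$ independently of its input and then resamples the coordinates in $Z$.

\begin{theorem}\label{thm:general}
Let $\mu$ be $(\bp,\eta)$-weakly dependent, and let $q\in[0,1]$ satisfy $|q-\bp|\ge\eta(1-\bp)$. Let $a$ and $b$ be the two numbers at distance $\eta(1-\bp)$ from $\bp$, with $b$ on the same side as $q$. There is a random set $Z^-$ and, if $a\ge0$, a random set $Z^+$ such that for every $H\subseteq E$,
\[\Res^q_{Z^+}(\Res^q_H\pi_a)=\Res^q_H\mu\qquad\text{and}\qquad\Res^q_{Z^-}(\Res^q_H\mu)=\Res^q_H\pi_b.\]
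Both sets can be sampled efficiently if the estimators for $\mu$ can.
\end{theorem}

For $q\in\{0,1\}$ the theorem implies stochastic domination by product measures, a conclusion of the type in \cite{LSS97}. Domination alone would not give a reduction. We need the resampled set to be independent of the input.

\subsubsection{Proof of Theorem~\ref{thm:general} via Two Lemmas}

For a law $\nu$ on $\{0,1\}^E$, define its moments centered at $q$ by
\[M_\nu(F)=\E_{X\sim\nu}\prod_{e\in F}(q-X_e).\]
These products form a basis of the functions on $\{0,1\}^E$, so $M_\nu$ determines $\nu$. A resampled coordinate contributes an independent factor of mean zero. Hence
\begin{equation}\label{eq:multiplier}
M_{\Res_Z^q\nu}(F)=\Pr(Z\cap F=\emptyset)\,M_\nu(F).
\end{equation}
Thus the source and the target dictate the law of $Z$. The first lemma controls the required ratio of moments, and the second shows that this ratio comes from a probability distribution.

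\begin{lemma}[Moments Are Flat]\label{lem:moments}
In the setting of Theorem~\ref{thm:general}, put $\delta=\eta(1-\bp)/|q-\bp|\in(0,1]$ and $\psi(F)=M_\mu(F)/(q-\bp)^{|F|}$. Then $\psi>0$, and both $\psi$ and $1/\psi$ are $(\delta/3,4/\delta)$-flat.
\end{lemma}

\begin{lemma}[Realization]\label{lem:realize}
Let $\delta\in(0,1]$, let $\phi$ be $(\delta/3,4/\delta)$-flat, and let $0\le\rho\le1/(1+\delta)$. Then there is a random set $Z$ with $\Pr(Z\cap F=\emptyset)=\rho^{|F|}\phi(F)$ for all $F\subseteq E$.
\end{lemma}

In both lemmas, the objects produced can be sampled efficiently from the estimators given.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We have $q-a=(1+\delta)(q-\bp)$ and $q-b=(1-\delta)(q-\bp)$. Since $1-\delta\le1/(1+\delta)$, the lemmas give random sets with
\[\Pr(Z^+\cap F=\emptyset)=\frac{\psi(F)}{(1+\delta)^{|F|}}=\frac{M_\mu(F)}{M_{\pi_a}(F)},\qquad
\Pr(Z^-\cap F=\emptyset)=\frac{(1-\delta)^{|F|}}{\psi(F)}=\frac{M_{\pi_b}(F)}{M_\mu(F)}.\]
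By \eqref{eq:multiplier}, the theorem holds for $H=\emptyset$. The general case follows from $\Res_Z^q\Res_H^q=\Res^q_{Z\cup H}=\Res_H^q\Res_Z^q$.
\end{proof}

\subsection{Mapping between \ER\ and RGT}

The next lemma, proved in Section~\ref{sec:prelim}, supplies weakly dependent laws.

\begin{lemma}\label{lem:motif}
Let each member $T$ of a family of subsets of $E$ be selected independently with probability $p_T<1$, and let $X$ be the union of the selected sets. Let $\eta\in(0,1]$. Suppose that every $e\in E$ satisfies $\Pr(e\in X)=\bp$ and
\[\sum_{T\ni e}\frac{p_T}{1-p_T}\Big((1+16/\eta)^{|T|-1}-1\Big)\le\frac\eta{13}.\]
Then $X$ is $(\bp,\eta)$-weakly dependent, with efficient estimators if the family has polynomial size. In particular, $\rgt(n,p,p')$ is $(\bp,\eta)$-weakly dependent whenever $20(np')^{1/3}\le\eta\le1$.
\end{lemma}

To adjust the ambient density we use a channel $\T_{\alpha\to\alpha'}$ that acts independently on each pair. If $\alpha'\le\alpha$, it keeps each edge with probability $\alpha'/\alpha$ and deletes the other edges. If $\alpha'>\alpha$, it keeps each non-edge with probability $(1-\alpha')/(1-\alpha)$ and fills in the other non-edges. It sends $\bern(q)$ to $\bern(\ell_{\alpha\to\alpha'}(q))$, where $\ell_{\alpha\to\alpha'}$ is affine and
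\begin{equation}\label{eq:channel}
\ell_{\alpha\to\alpha'}(\alpha)=\alpha',\qquad|\ell_{\alpha\to\alpha'}(q)-q|\le\frac{|\alpha-\alpha'|}{\min(\alpha,1-\alpha)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=20(np')^{1/3}\to0$. By Lemma~\ref{lem:motif}, $\mu=\rgt(n,p,p')$ is $(\bp,\eta)$-weakly dependent. Define $a$ and $b$ as in Theorem~\ref{thm:general}. They depend on $q$ only through the sign of $q-\bp$. Since $|\bp-p|\le np'$, both equal $p+O(\eta)$. Put
\[f(q)=\ell_{p\to a}(q),\qquad g(q)=\ell_{b\to p}(q).\]
By \eqref{eq:channel}, both are $q+O(\eta)$. If $C$ is large enough, then $q$ and $f(q)$ lie on the same side of $\bp$, at distance at least $\eta$ from it. So Theorem~\ref{thm:general} applies at both planted densities, with the same $a$ and $b$. The algorithms are
\begin{align*}
\cA^+&:\quad G(n,p,S,q)\xrightarrow{\ \T_{p\to a}\ }G(n,a,S,f(q))\xrightarrow{\ \Res^{f(q)}_{Z^+}\ }\rgt(n,p,p',S,f(q)),\\
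\cA^-&:\quad \rgt(n,p,p',S,q)\xrightarrow{\ \Res^{q}_{Z^-}\ }G(n,b,S,q)\xrightarrow{\ \T_{b\to p}\ }G(n,p,S,g(q)).\qedhere
\end{align*}
\end{proof}

\begin{remark}[Sparse Graphs]\label{rem:sparse}
Theorem~\ref{thm:general} and Lemma~\ref{lem:motif} are not asymptotic. If $p\to0$, $np'=o(p^3)$ and $|q-p|=\Omega(p)$, then $a,b=(1+o(1))p$. The same algorithms are then exact for every $S$, and both $f(q)-p$ and $g(q)-p$ equal $(1+o(1))(q-p)$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We use the following rules for combining estimators. Apart from these, we need only standard facts about divergences: data processing, the chain rule, Pinsker's inequality, and $\mathsf{KL}\le\chi^2$.

\begin{lemma}\label{lem:rules}
Suppose that each function $h_j$ has an $\epsilon_j$-estimator.
\begin{enumerate}
\item[(a)] $\sum_jh_j$ has a $(\sum_j\epsilon_j)$-estimator. The sum may be infinite if $\sum_j\epsilon_j<\infty$.
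\item[(b)] $h_1h_2$ has an $\epsilon_1\epsilon_2$-estimator.
\item[(c)] For a finite product, $\prod_j(1+h_j)-1$ has an $(e^{\sum_j\epsilon_j}-1)$-estimator.
\item[(d)] If $h$ has an $\epsilon$-estimator with $\epsilon<1$, then $(1+h)^{-1}$ has a $\frac1{1-\epsilon}$-estimator that draws $\frac\epsilon{1-\epsilon}$ samples of $\hat h$ on average. Also $(1+h)^{-1}-1$ has an $\frac\epsilon{1-\epsilon}$-estimator.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\epsilon=\sum_j\epsilon_j$, choose $j$ with probability $\epsilon_j/\epsilon$, and return $(\epsilon/\epsilon_j)\hat h_j$. For (b), multiply independent samples. The product is a term because $x_j^2=x_j$, and size is submultiplicative because $R_j\ge1$. For (c), apply (a) and (b) to $\sum_jh_j\prod_{i<j}(1+h_i)$, which gives size $\prod_j(1+\epsilon_j)-1$. For (d), apply them to $\sum_{j\ge0}(-h)^j$. The index $j$ is then geometric with mean $\epsilon/(1-\epsilon)$. Multiplying by $-h$ gives the last claim.
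\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:motif}]
For $e\notin F$ and $y=\one_F$,
\begin{equation}\label{eq:motif}
\Pr(e\notin X\mid X\cap F=\emptyset)=\prod_{\substack{T\ni e\\T\cap F=\emptyset}}(1-p_T)
=(1-\bp)\prod_{T\ni e}\bigg[1+\frac{p_T}{1-p_T}\Big(1-\prod_{j\in T\setminus\{e\}}(1-y_j)\Big)\bigg].
\end{equation}
At weight $R=16/\eta$, the sizes of the terms of $1-\prod_{j\in T\setminus\{e\}}(1-y_j)$ sum to $(1+R)^{|T|-1}-1$. By Lemma~\ref{lem:rules}, the product over $T$ equals $1+h_e(y)$, where $h_e$ has an estimator of size $e^{\eta/13}-1\le\eta/12$.

For the RGT, single edges contribute zero to the sum in the hypothesis. The triangles contribute at most $n\cdot2p'\cdot288/\eta^2\le576\eta/8000<\eta/13$.
\end{proof}

\section{Properties of Flat Functions}\label{sec:flat}

Lemmas~\ref{lem:moments} and~\ref{lem:realize} both concern the multilinear extension of a flat function, evaluated outside the unit cube. For a function $\phi$ on the subsets of a finite set $I$, this extension is
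\[\Phi(z)=\sum_{D\subseteq I}\phi(D)\prod_{j\in D}z_j\prod_{j\notin D}(1-z_j).\]
Let $z^{i\to0}$, $z^{i\to1}$ and $z^{C\to1}$ denote $z$ with the indicated coordinates overwritten. Define
\begin{equation}\label{eq:Gamma}
\Gamma_i(z)=\frac{\Phi(z^{i\to1})}{\Phi(z^{i\to0})}-1,\qquad\text{so that}\qquad\Phi(z)=\Phi(z^{i\to0})\big(1+z_i\Gamma_i(z)\big).
\end{equation}

The induction on ratios below is a version of the method of Shearer \cite{She85} and Dobrushin \cite{Dob96}. Scott and Sokal \cite{SS05} develop it for soft interactions. Building a measure from prescribed joint probabilities by inclusion--exclusion also goes back to \cite{She85}. Running a recursion as a subcritical branching process is an idea used for perfect sampling by Anand and Jerrum \cite{AJ22}, and random evaluation of large local sums is used for sampling in \cite{AJKPV21}.

\subsection{Estimating Ratios of the Multilinear Extension}

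We allow both $\phi$ and $z$ to depend on auxiliary variables $x$. This lets us feed the output of the lemma into a second application of it.

\begin{lemma}[Ratio Lemma]\label{lem:ratio}
Let $r\ge1$ and $0<\epsilon\le1/(3r)$. Let $x$ be a possibly empty tuple of weighted variables, and let $(y_j)_{j\in I}$ be further variables of weight $4r$. Let $\phi(F)$, for $F\subseteq I$, be functions of $x$ with $\phi(\emptyset)=1$ and
\[\phi(F\cup\{i\})=\phi(F)\big(1+h_i(x,\one_F)\big)\qquad(i\notin F),\]
where $h_i$ is a function of $x$ and $(y_j)_{j\ne i}$ with an $\epsilon$-estimator. Let each $z_j$ be a term in $x$ of size at most $r$. Then $\Phi(z)>0$ for all $x$, and each $\Gamma_i(z)$ has an $\epsilon$-estimator. This estimator draws at most two samples from the estimators $\hat h_j$ on average, with polynomial work per sample.
\end{lemma}

\begin{proof}
Call a coordinate of $z$ \emph{free} unless it is the constant $0$ or the constant $1$. We prove the following by induction on $s$, for all $z$ as in the statement.
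\begin{enumerate}
\item[(i)] If $z$ has at most $s$ free coordinates, then $\Phi(z)>0$.
\item[(ii)] If $z$ has at most $s$ free coordinates other than $i$, then $\Gamma_i(z)$ has the required estimator.
\end{enumerate}

If no coordinate is free, then $\Phi(z)$ is a value of $\phi$, which is positive because $|h_i|<1$. Otherwise let $j$ be free. By induction, $\Phi(z^{j\to0})>0$ and $|z_j\Gamma_j(z)|\le r\epsilon\le1/3$. So (i) follows from \eqref{eq:Gamma}.

For (ii), put $u=z^{i\to0}$ and expand $h_i=\sum_{C\not\ni i}h_{i,C}(x)y^C$. In the sum defining $\Phi(u)$, the sets $D\supseteq C$ contribute $u^C\Phi(u^{C\to1})$. Therefore
\[\Phi(z^{i\to1})-\Phi(u)=\sum_Ch_{i,C}\,u^C\,\Phi(u^{C\to1}).\]
For $C=\{j_1,\dots,j_t\}$, let $u_{(l)}$ be $u$ with coordinates $j_1,\dots,j_{l-1}$ set to $1$. These vectors have at most $s$ free coordinates, so $\Phi$ is positive at each of them. Dividing by $\Phi(u)$ and telescoping gives
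\begin{equation}\label{eq:recursion}
\Gamma_i(z)=\sum_Ch_{i,C}\prod_{l=1}^{|C|}P_{j_l}(u_{(l)}),\qquad\text{where}\quad P_j(v)=\frac{v_j\Phi(v^{j\to1})}{\Phi(v)}.
\end{equation}

Consider one factor $P_j(v)$. If $j$ is not free in $v$, then $P_j(v)=v_j\in\{0,1\}$. If $j$ is free, then
\[P_j(v)=v_j\big(1+\Gamma_j(v)\big)\big(1+v_j\Gamma_j(v)\big)^{-1},\]
and the induction hypothesis applies to $\Gamma_j(v)$. By Lemma~\ref{lem:rules}, $P_j(v)$ has an estimator of size $r(1+\epsilon)/(1-r\epsilon)\le2r$. The expected number of calls it makes to the estimator of $\Gamma_j(v)$ is
\[\frac\epsilon{1+\epsilon}+\frac{r\epsilon}{1-r\epsilon}\le\frac14+\frac12<1.\]

We now estimate $\Gamma_i(z)$. Draw $\hat h_i=\tau y^C$, where $\tau$ is a term in $x$. With probability $1-2^{-|C|}$, return $0$. Otherwise return
\[2^{|C|}\,\tau\prod_{l=1}^{|C|}\hat P_{j_l}(u_{(l)}),\]
using independent samples for the factors. This is unbiased by \eqref{eq:recursion}, and its size is at most $\|\tau\|(4r)^{|C|}\le\epsilon$. Given $C$, it makes at most $|C|2^{-|C|}\le1/2$ recursive calls on average. By induction, the expected total number of samples from the $\hat h_j$ is at most $1+\frac12\cdot2=2$.
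\end{proof}

\subsection{Flatness of Moments and Proof of Lemma~\ref{lem:moments}}

\begin{proof}
Let $\phi(F)=(1-\bp)^{-|F|}\Pr_{X\sim\mu}(X\cap F=\emptyset)$ and $\zeta=(1-\bp)/(q-\bp)$, so that $\delta=\eta|\zeta|$. We have
\[\frac{q-X_e}{q-\bp}=(1-\zeta)+\zeta\,\frac{1-X_e}{1-\bp}.\]
Multiplying over $e\in F$ and taking expectations gives $\psi(F)=\Phi(\zeta\one_F)$.

Fix $e$ and introduce variables $(x_j)_{j\ne e}$ of weight $4/\delta$. Put $z_j=\zeta x_j$ for $j\ne e$, and $z_e=0$. These terms have size at most $r=4/\eta$. Weak dependence is exactly the hypothesis of Lemma~\ref{lem:ratio} for this $r$ and $\epsilon=\eta/12=1/(3r)$. For $e\notin F$, equation \eqref{eq:Gamma} at $x=\one_F$ gives
\[\psi(F\cup\{e\})=\psi(F)\big(1+\zeta\Gamma_e(z)\big).\]
The function $\zeta\Gamma_e(z)$ has an estimator of size $|\zeta|\eta/12=\delta/12$. So $\psi$ is $(\delta/12,4/\delta)$-flat, and in particular positive. By Lemma~\ref{lem:rules}(d), $1/\psi$ is $(\delta/11,4/\delta)$-flat.
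\end{proof}

\subsection{Sequential Sampling and Proof of Lemma~\ref{lem:realize}}

For disjoint sets $A$ and $B$ and for $\rho\in[0,1)$, define
\[\nu(A,B)=\sum_{D\subseteq B}(-1)^{|D|}\rho^{|A|+|D|}\phi(A\cup D).\]
If a random set avoids each $F$ with probability $\rho^{|F|}\phi(F)$, then by inclusion--exclusion $\nu(A,B)$ is the probability that it avoids $A$ and contains $B$. Let $z^{A,B}$ equal $1$ on $A$, $-\rho/(1-\rho)$ on $B$, and $0$ elsewhere. Expanding $\Phi$ shows that $\nu(A,B)=\rho^{|A|}(1-\rho)^{|B|}\Phi(z^{A,B})$. Hence, for $e\notin A\cup B$ and whenever $\Phi(z^{A,B})\ne0$,
\begin{equation}\label{eq:conditional}
\nu(A\cup\{e\},B)=\nu(A,B)\,\rho\big(1+\Gamma_e(z^{A,B})\big).
\end{equation}
The definition also gives
\begin{equation}\label{eq:additive}
\nu(A,B)=\nu(A\cup\{e\},B)+\nu(A,B\cup\{e\}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
We have $\rho/(1-\rho)\le1/\delta$. So Lemma~\ref{lem:ratio} applies to every $z^{A,B}$, with $r=1/\delta$, $\epsilon=\delta/3$ and no variables $x$. It gives an unbiased estimate $\hat\Gamma\in[-\delta/3,\delta/3]$ of $\Gamma_e(z^{A,B})$.

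Start from $A=B=\emptyset$ and go through $E$ in a fixed order. At element $e$, draw $\hat\Gamma$ and put $e$ in $A$ with probability $\rho(1+\hat\Gamma)$, which lies in $[0,1]$. Otherwise put $e$ in $B$. At the end, output $Z=B$.

By \eqref{eq:conditional}, \eqref{eq:additive} and induction, each partition $(A,B)$ of the elements processed so far is reached with probability $\nu(A,B)$. Repeated use of \eqref{eq:additive} then gives
\[\Pr(Z\cap F=\emptyset)=\sum_{A\supseteq F}\nu(A,E\setminus A)=\nu(F,\emptyset)=\rho^{|F|}\phi(F).\qedhere\]
\end{proof}

This completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:main}.

\section{Adding Independent Noise Preserves General Signals}

In this section we prove Theorem~\ref{thm:gps}. Both reductions take the union of the input with an independent random graph. Let $t(F)$ be the number of triples that contain at least one pair from $F$. For $X\sim\rgt(n,p,p')$,
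\[\Pr(X\cap F=\emptyset)=(1-p)^{|F|}(1-p')^{t(F)}.\]
These probabilities multiply under independent unions. We can therefore cancel the triangles by adding a graph that behaves like an RGT with a \emph{negative} triangle probability.

\subsection{Triangles with Negative Probability}

\begin{lemma}\label{lem:negative}
Let $p'=O(1/n)$. There is an efficiently samplable random graph $Z^0$, and a number $\gamma>0$, such that
\[\Pr(Z^0\cap F=\emptyset)=\gamma^{|F|}(1-p')^{-t(F)}\qquad\text{for all }F.\]
The probability $\rho_0=\Pr(e\notin Z^0)$ is bounded away from zero, and tends to $1$ if $p'=o(1/n)$.
\end{lemma}

\begin{proof}
Put $\sigma=p'/(1-p')$, $J=\lceil40^3n\sigma\rceil=O(1)$ and $p''=1-(1-p')^{1/J}\le\sigma/J$. Then $\eta=20(np'')^{1/3}\le1/2$. Apply Theorem~\ref{thm:general} to $\rgt(n,p,p'')$ with $q=1$. By \eqref{eq:multiplier},
\[\Pr(Z^-\cap F=\emptyset)=\Big(\frac{1-b}{1-p}\Big)^{|F|}(1-p'')^{-t(F)},\qquad\Pr(e\notin Z^-)=1-\eta.\]
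Let $Z^0$ be the union of $J$ independent copies of $Z^-$, so that $\rho_0=(1-\eta)^J$. If $np'\to0$, then eventually $J=1$, and $\eta\to0$.
\end{proof}

\begin{remark}[Planted Clique]
For every $S$ and every $p'=O(1/n)$, adding $Z^0$ maps $\rgt(n,p,p',S,1)$ exactly to $G(n,1-\rho_0(1-\bp),S,1)$. So planted clique in the RGT reduces to ordinary planted clique with the clique left intact.
\end{remark}

\subsection{Insensitivity of the Added Noise}

As in \cite{BGP23}, we show that one edge has little influence on the others. Here this is needed only for the added noise, which does not depend on the signal. We can therefore sum the errors in Kullback--Leibler divergence rather than in total variation.

\begin{lemma}\label{lem:insensitive}
Let $Z^0$ be a random graph with $\Pr(Z^0\cap F=\emptyset)=\gamma^{|F|}(1-s)^{t(F)}$ for all $F$, where $\gamma>0$ and $s$ has either sign. Let $\beta\in(0,1)$ satisfy $2|s|\le\beta^2$ and $2ns^2\le\beta^2$. Let $Z$ be the union of $Z^0$ with an independent $G(n,\beta)$, and put $\rho=\Pr(e\notin Z)$. Then for every edge set $H$,
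\[\TV\big(Z,\Res_H^{1-\rho}Z\big)\le\sqrt{2|H|ns^2/\beta^3}.\]
\end{lemma}

\begin{proof}
Fix $e=\{u,v\}$. The $n-2$ wedges $\{uw,vw\}$, for $w\notin e$, are disjoint sets of pairs. For $F\not\ni e$, let $t_e(F)$ be the number of these wedges that meet $F$. Then $t(F\cup\{e\})-t(\{e\})=t(F)-t_e(F)$. Let $Z'$ be $Z^0$ conditioned on $e\notin Z^0$. It follows that
\begin{align*}
\Pr(Z\cap F=\emptyset\mid e\notin Z)&=\Pr(Z'\cap F=\emptyset)\,(1-\beta)^{|F|},\\
\Pr(Z\cap F=\emptyset)&=\Pr(Z'\cap F=\emptyset)\,(1-\beta)^{|F|}(1-s)^{t_e(F)}.
\end{align*}

Let $P_0=\bern(\beta)^{\otimes2}$ and $P_s=(1-s)P_0+s\one_{\{(1,1)\}}$. Since $2|s|\le\beta^2$, we have $P_s\ge P_0/2$. So $P_s$ is a probability distribution and $\chi^2(P_0\|P_s)\le2s^2/\beta^2$. Let $W_s$ be the random graph on the pairs other than $e$ in which each wedge has law $P_s$ and each remaining pair has law $\bern(\beta)$, all independently. It avoids $F$ with probability $(1-\beta)^{|F|}(1-s)^{t_e(F)}$.

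Let $Q$ be the law of $Z_{\sim e}$, the restriction of $Z$ to the pairs other than $e$. Let $Q_0$ and $Q_1$ be its laws given $Z_e=0$ and $Z_e=1$. The display above says that $Q_0$ and $Q$ are the laws of the independent unions $Z'\cup W_0$ and $Z'\cup W_s$. By data processing,
\[\chi^2(Q_0\|Q)\le(1+2s^2/\beta^2)^{n}-1\le4ns^2/\beta^2.\]
Since $Q=\rho Q_0+(1-\rho)Q_1$ and $1-\rho\ge\beta$, the mutual information satisfies
\[I(Z_e;Z_{\sim e})\le\rho\,\chi^2(Q_0\|Q)+(1-\rho)\,\chi^2(Q_1\|Q)=\frac\rho{1-\rho}\,\chi^2(Q_0\|Q)\le\frac{4ns^2}{\beta^3}.\]
Finally, reveal the pairs outside $H$ and then the pairs of $H$ one at a time. The chain rule gives $\mathsf{KL}(Z\,\|\,\Res_H^{1-\rho}Z)\le\sum_{e\in H}I(Z_e;Z_{\sim e})$, and Pinsker's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gps}}

\begin{proof}
Put $\beta=(Knp'^2)^{1/6}+n^{-1/4}\to0$. For $s=p'$ and for $s=-p'/(1-p')$, Lemma~\ref{lem:insensitive} applies for large $n$, and its bound is $o(1)$ when $|H|\le K$. So, for any random graph $X$ independent of $Z$,
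\begin{equation}\label{eq:union}
(\Res_H^{\vec q}X)\cup Z\ \approx_{o(1)}\ (\Res_H^{\vec q}X)\cup(\Res_H^{1-\rho}Z)\ \overset d=\ \Res_H^{1-\rho(1-\vec q)}(X\cup Z).
\end{equation}

For $\cA^+$, take $Z^0\sim\rgt(n,0,p')$, so that $s=p'$. Define $p_0$ by $(1-p_0)(1-\beta)=1-p$. Apply $\T_{p\to p_0}$ and then add $Z$. This maps $G(n,p)$ to $\rgt(n,p,p')$. By \eqref{eq:union}, Part~1 holds with
\[f(q)=1-(1-\beta)(1-p')^{n-2}(1-qp_0/p).\]

For $\cA^-$, take $Z^0$ from Lemma~\ref{lem:negative}, so that $s=-p'/(1-p')$ and $\rho=(1-\beta)\rho_0$. Adding $Z$ maps $\rgt(n,p,p')$ to $G(n,p_1)$, where $p_1=1-\rho(1-\bp)\ge p$. Then apply $\T_{p_1\to p}$. By \eqref{eq:union}, Part~2 holds with
\[g(q)=\big(1-\rho(1-q)\big)\,p/p_1.\]
The claims about $f$ and $g$ follow from these formulas and Lemma~\ref{lem:negative}.
\end{proof}

\section{Equivalence at Higher Triangle Density}

When $np'$ is not small, Lemma~\ref{lem:motif} no longer applies to the whole graph. We show that the subgraph on $V$ is still weakly dependent, even after conditioning on everything outside it. Throughout this section we assume the hypotheses of Theorem~\ref{thm:window} and put
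\[\kappa=mp'(1+np')+n^{-1/2}\log^2n\to0,\qquad\eta=\kappa^{1/4},\qquad R=16/\eta.\]

\subsection{Conditioning on the Rest of the Graph}

Split the independent choices that generate $\rgt(n,p,p')$ into three groups:
\begin{enumerate}
\item the base edges and triples inside $V$;
\item for each $w\notin V$, the base edges $uw$ and the triples $uvw$ with $u,v\in V$;
\item all remaining base edges and triples.
\end{enumerate}
For $w\notin V$, let $L_w$ be the graph on $V$ formed by the pairs $uv$ for which $uvw$ is selected. Let $B_w$ be the set of $u\in V$ such that $uw$ is a base edge or $u$ lies on an edge of $L_w$. Let $\cF$ consist of all choices in the third group together with the sets $B_w$. Then $\cF$ determines the status of every pair outside $\binom V2$. Write $\mu_\cF$ for the conditional law of the subgraph on $V$ given $\cF$.

For $e\in\binom V2$, let $N_e$ be the number of $w\notin V$ with $e\subseteq B_w$. Call $\cF$ \emph{good} if
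\[\big|N_e-(n-|V|)p^2\big|\le2nmp'+\sqrt n\log n\qquad\text{for all }e\in\tbinom V2.\]
The sets $B_w$ are independent, and $p^2\le\Pr(e\subseteq B_w)\le p^2+2mp'$. By Hoeffding's inequality, $\cF$ is good with probability at least $1-n^2e^{-2\log^2n}$.

\begin{lemma}\label{lem:conditional}
For large $n$ and every good $\cF$, the law $\mu_\cF$ is $(\bp,\eta)$-weakly dependent, with efficient estimators.
\end{lemma}

\begin{proof}
Fix $e=\{u,v\}\subseteq V$. Let $F\subseteq\binom V2\setminus\{e\}$ and $x=\one_F$. Give these variables weight $R$, and put $x_e=0$. Given $\cF$, the subgraph $X$ on $V$ is a union of independent graphs: a copy of $\rgt(|V|,p,p')$, and each $L_w$ conditioned on $B_w$. Hence
\begin{equation}\label{eq:condproduct}
\mu_\cF(e\notin X\mid X\cap F=\emptyset)=(1-p)(1-p')^{|V|-2}\big(1+h^0(x)\big)\prod_{w:\,e\subseteq B_w}\big(1-\theta_w(x)\big).
\end{equation}
Here $h^0$ has an $O(mp'R^2)$-estimator by \eqref{eq:motif}, and $\theta_w(x)=\Pr(e\in L_w\mid B_w,\ L_w\cap F=\emptyset)$.

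\medskip\noindent\emph{One vertex $w$.}
Let $B\supseteq e$ be the observed value of $B_w$. Conditioning on $B_w\subseteq B$ and $L_w\cap F=\emptyset$ only switches off some of the independent choices. It leaves the following experiment. Pick each vertex of $B$ with probability $p$ and each pair $ij\in\binom B2$ with probability $p'(1-x_{ij})$. Let $Y\subseteq B$ be the union of everything picked. The picked pairs play the role of $L_w$, and $Y$ plays the role of $B_w$. The event $Y\supseteq B\setminus\{u,v\}$ does not depend on whether $e$ is picked. Therefore
\begin{equation}\label{eq:theta}
\theta_w=\frac{p'\,\Pr(Y\supseteq B\setminus\{u,v\})}{\Pr(Y=B)}
=\frac{p'}{\Pr(u\in Y\mid Y\supseteq B\setminus\{u,v\})\,\Pr(v\in Y\mid Y\supseteq B\setminus\{v\})}.
\end{equation}

For $U\subseteq B$ put $\phi(U)=(1-p)^{-|U|}\Pr(Y\cap U=\emptyset)$, which is a function of $x$. For $i\in B\setminus U$ and $y=\one_U$,
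\[\frac{\phi(U\cup\{i\})}{\phi(U)}=\prod_{j\in B\setminus\{i\}}\big(1-p'(1-x_{ij})(1-y_j)\big).\]
Take $r=1/p$ and give each $y_j$ weight $4r$. By Lemma~\ref{lem:rules}, this product minus $1$ has an estimator of size
\[\epsilon=\exp\big(mp'(1+R)(1+4r)\big)-1=O(mp'R)=o(1).\]
So Lemma~\ref{lem:ratio} applies with $I=B$. Use \eqref{eq:conditional} with $\rho=1-p$, noting that $\rho/(1-\rho)\le r$. For $D\subseteq B$ and $i\in B\setminus D$ it gives
\[\Pr(i\in Y\mid Y\supseteq D)=p\Big(1-\frac{1-p}p\,\Gamma_i(z^{\emptyset,D})\Big),\]
where $\Gamma_i(z^{\emptyset,D})$ is a function of $x$ with an $\epsilon$-estimator. By \eqref{eq:theta} and Lemma~\ref{lem:rules}, $\theta_w-p'/p^2$ has an $O(mp'^2R)$-estimator. We can therefore write
\[1-\theta_w=(1-p'/p^2)(1+h^w),\]
where $h^w$ has an $O(mp'^2R)$-estimator.

\medskip\noindent\emph{All vertices $w$.}
The right side of \eqref{eq:condproduct} now equals
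\[(1-\bp)\,c_e\,(1+h^0)\prod_{w:\,e\subseteq B_w}(1+h^w),\qquad\text{where}\quad c_e=\frac{(1-p'/p^2)^{N_e}}{(1-p')^{n-|V|}}.\]
Since $\cF$ is good and $p'\le3(\log n)/n$,
\[\log c_e=-\frac{p'}{p^2}\big(N_e-(n-|V|)p^2\big)+O(np'^2)=O(\kappa).\]
By Lemma~\ref{lem:rules}(c), the conditional probability in \eqref{eq:condproduct} is $(1-\bp)(1+h_e(x))$, where $h_e$ has an estimator of size
\[O(\kappa+mp'R^2+nmp'^2R)=O(\kappa R^2)=O(\eta^2).\]
This is at most $\eta/12$ for large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

\begin{proof}
Define $a$ and $b$ from $(\bp,\eta,q)$ as in Theorem~\ref{thm:general}, and put $q^+=\ell_{\bp\to a}(q)$ and $q^-=\ell_{b\to\bp}(q)$. If $q>\bp$, both channels delete edges and $|q^\pm-q|\le\eta(1-\bp)/p$. If $q<\bp$, both add edges and $|q^\pm-q|\le\eta(1-q)$. Since $1-\bp\le|q-\bp|/c$, in both cases $|q^\pm-q|=o(|q-\bp|)$. For large $n$, Theorem~\ref{thm:general} therefore applies at planted densities $q$ and $q^+$, with the same $a$ and $b$.

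The algorithm $\cA_V^+$ samples $\cF$, and outputs an arbitrary graph if $\cF$ is not good. Otherwise it applies $\T_{\bp\to a}$ to the input subgraph on $V$, followed by $\Res^{q^+}_{Z^+}$, where $Z^+$ is the set given by Theorem~\ref{thm:general} for $\mu_\cF$. It fills in all other pairs according to $\cF$. Given a good $\cF$, the output on $V$ has law $\Res^{q^+}_H\mu_\cF$ with $H=\binom{S\cap V}2$. Averaging over $\cF$ proves Part~1, with error at most $n^2e^{-2\log^2n}$.

For $\cA_V^-$, note that the subgraph of $\rgt(n,p,p')$ on $V$ is itself an RGT. It has $|V|$ vertices, triangle probability $p'$ and edge density $\bp$. Since $20(mp')^{1/3}\le\eta$ for large $n$, it is $(\bp,\eta)$-weakly dependent by Lemma~\ref{lem:motif}. Apply $\Res^q_{Z^-}$ and then $\T_{b\to\bp}$ to the input subgraph on $V$, and replace all other pairs by independent $\bern(\bp)$ bits. This proves Part~2.
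\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:converse}}

We compare the two statistical thresholds by standard first and second moment arguments, as in \cite{AV14}.

\begin{proof}
Put $L=-\log(1-p)$ and choose $c$ with $2/(L+\lambda)<c<2/L$.

First consider PDS. Let $J$ be the size of the intersection of two independent uniform $k$-subsets of $[n]$, so that $\Pr(J=j)\le(k^2/n)^j$. The second moment of the likelihood ratio is $\E\,\omega^{\binom J2}$, where
\[\omega=\frac{(q_n')^2}{p}+\frac{(1-q_n')^2}{1-p}\le e^L,\]
because $p\ge1/2$. Since $cL<2$,
\[\chi^2\big(G(n,p,k,q_n')\,\big\|\,G(n,p)\big)\le\sum_{j=2}^k\Big(\frac{k^2}n\,e^{L(k-1)/2}\Big)^j\le\sum_{j\ge2}\big(k^2n^{cL/2-1}\big)^j\to0.\]

Now consider the RGT. Let $\mathsf h$ be the binary entropy function, and choose $q\in(0,1/4)$ so small that $(1-2q)(L+\lambda)-\mathsf h(2q)>2/c$. Put $N=\binom k2$, and call a $k$-set \emph{sparse} if it spans at most $2qN$ edges. Under $\rgt(n,p,p',k,q_n)$, the planted set is sparse with probability tending to one.

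Under $\rgt(n,p,p')$, fix a $k$-set. Keep only the base edges and the triples with exactly two vertices in this set. Its pairs are then absent independently, each with probability $(1-p)(1-p')^{n-k}\le e^{-L-\lambda+o(1)}$. By a union bound, a sparse set exists with probability at most
\[n^k\exp\Big(N\big[\mathsf h(2q)-(1-2q)(L+\lambda)+o(1)\big]\Big).\]
This tends to zero because $n^k=\exp((2/c+o(1))N)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rig}}

\begin{proof}
Each of the $d$ elements contributes a clique on the set $U$ of vertices that hold it. Note that $n\vartheta=O(n^{-\varepsilon/2})$. We first Poissonize, as in \cite{BBN20}. The number of elements with $|U|\ge2$ is $\mathsf{Binomial}(d,\alpha)$, where $\alpha\le(n\vartheta)^2\to0$. This law is within $\alpha$ of $\mathsf{Poisson}(d\alpha)$ in total variation \cite{BH84}. After this replacement, Poisson splitting shows that the clique on each set $U$ with $|U|\ge2$ is selected independently, with probability
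\[1-\exp\big(-d\vartheta^{|U|}(1-\vartheta)^{n-|U|}\big).\]

Fix an integer $J>2+4/\varepsilon$. The probability that a clique on more than $J$ vertices is selected is at most $d(n\vartheta)^{J+1}=O(n^2(n\vartheta)^{J-1})=o(1)$. Discarding these cliques gives a law $\mu\approx_{o(1)}\rig(n,d,\vartheta)$ of the form in Lemma~\ref{lem:motif}, with polynomially many sets $T$ of bounded size. For each pair $e$,
\[\sum_{T\ni e,\ |T|>1}\frac{p_T}{1-p_T}=O\Big(\sum_{j=3}^Jn^{j-2}d\vartheta^j\Big)=O(n\vartheta)\to0.\]
Hence the edge density $\bp$ of $\mu$ tends to $p$, and $\mu$ is $(\bp,\eta)$-weakly dependent for some $\eta\to0$. For fixed $q\ne p$, the proof of Theorem~\ref{thm:main} uses nothing else, and it gives exact reductions for $\mu$ with $f(q),g(q)=q+o(1)$. Planting and the reductions are Markov kernels, so replacing $\mu$ by $\rig(n,d,\vartheta)$ costs $o(1)$ in total variation, uniformly in $S$.
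\end{proof}

\end{document}
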